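\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\In}{\mathit{In}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Rin}{\mathcal{R}_{\mathrm{in}}}
\newcommand{\Rout}{\mathcal{R}_{\mathrm{out}}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{Function Computation Over a Rooted Directed Tree:\\ A Short Proof by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Sefidgaran and Tchamkerten on the
rates needed to compute a function at the root of a tree when the sources are Markov
with respect to the tree. Every edge uses an ordinary point-to-point encoder, and the
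receiving node redraws the sources behind that edge from their posterior distribution.
Redrawing preserves the joint distribution of the sources exactly, and it rarely
changes the value of the function.

The argument applies at every block length. It shows that the least error probability
over the tree is at most twice the sum of the least error probabilities of the
point-to-point problems defined by its edges.
\end{abstract}

\section{Introduction}

Suppose that each node $u$ of a tree observes a source $X_u$ and sends one message
towards the root, which has to evaluate a function $f$ of all the sources. Cutting the
edge that leaves $u$ splits the sources into two groups, $A_u$ on the side of $u$ and
$B_u$ on the side of the root. Even if each group were held by a single terminal, the
edge would have to carry the conditional graph entropy $H(G_{A_u|B_u})$~\cite{OR}.
Sefidgaran and Tchamkerten \cite[Theorem~3]{ST} showed that, for sources that are
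Markov with respect to the tree, all edges can work at these rates simultaneously.

The obstacle is that node $u$ does not know $A_u$, since part of it has already been
compressed. The proof in \cite{ST} first derives a multi-terminal inner bound by
typicality arguments. It then constructs optimal auxiliary variables by an induction
that rests on six claims and carries maximal independent sets from one characteristic
graph to another.

Here we let node $u$ encode a random substitute for $A_u$. The substitute has the
right distribution, so any point-to-point code applies to it unchanged. The rate
region then follows from the point-to-point theorem and one coupling argument
(Lemma~\ref{lem:resample}), which involves no typicality, no joint decoding, and no
graphs. The same lemma at block length one gives the other assertion of
\cite[Theorem~3]{ST}, the tightness of the inner bound of that paper. No result of
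\cite{ST} is used, and the point-to-point theorem is proved in the Appendix for
completeness.

\subsection*{Related Works}

We group earlier work by its error criterion.

\subsubsection*{\sc Zero-error probability}
Appuswamy et al.~\cite{AFKZ} and Kowshik and Kumar~\cite{KK} showed that cut-set
bounds are tight on trees when all source configurations are possible. In \cite{KK} a
node assigns to the sources behind it ``nominal values'' that agree with the messages
it received, and continues as if these values were the true ones. Our scheme is a
randomized form of this one.

\subsubsection*{\sc Bounded error probability}
For independent inputs, Bar-Yossef et al.~\cite{BJKS} related simultaneous-message
protocols to one-way protocols. The argument closest to ours is that of Du,
Mitzenmacher, Woodruff, and Yang \cite[Sections~1.2 and~5.2]{DMWY}. They convert a
two-player protocol into a protocol for a line of players with independent inputs, by
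having each player sample the earlier inputs conditionally on the incoming message.
The sampling idea is therefore not new. What we add is that, when the sample is also
conditioned on the receiver's own source, the conversion works for Markov sources on
any tree and yields the whole theorem of \cite{ST}. The factor two that posterior
sampling costs is familiar from Cover and Hart~\cite{CH}.

\subsubsection*{\sc Asymptotic zero-error probability}
Orlitsky and Roche~\cite{OR}, building on Wyner and Ziv~\cite{WZ}, expressed the
point-to-point rate as a graph entropy. Gel'fand and Pinsker~\cite{GP} treated
conditionally independent transmitters, and cascades were studied in
\cite{CSE,Vis}. For general trees we know of no proof other than the one in
\cite{ST}. General network coding theorems, such as that of Liu and Li~\cite{LL},
streamline the random coding analysis for given auxiliary variables, but leave open
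how to choose these variables.

Sections~\ref{sec:prelim} and~\ref{sec:problem} fix the notation and the problem.
Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them.

\section{Preliminaries: trees, graph entropy, and point-to-point coding}
\label{sec:prelim}

The tree has vertex set $\cV=\{1,\ldots,r\}$, $r\ge 2$, and root $r$. Each $u\ne r$ has
one outgoing edge, to a vertex $u^+$. The numbering is arbitrary subject to $u<u^+$.
Let $\In(u)=\{v:v^+=u\}$, and let $D(u)$ consist of $u$ and all vertices with a
directed path to $u$.\footnote{In \cite{ST}, $u^+$ and $D(u)$ are written $u_{out}$
and $\mathit{Child}(u)$, and the numbering is called an ordering.}

Sources, messages, and auxiliary variables take finitely many values. We write $\eqd$
for equality in distribution and $U-V-W$ for a Markov chain. We say that $U$
\emph{determines} $F$ if $F$ is almost surely a function of $U$. Bold letters stand for
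blocks of $n$ i.i.d.\ instances, on which functions act instance by instance.

\begin{definition}[Characteristic Graph and Graph Entropy \cite{Wit,OR}]
Let $F=g(L,K)$ almost surely. The graph $G_{L|K}$ joins two values $l,l'$ of $L$ if
$p(l,k)p(l',k)>0$ and $g(l,k)\ne g(l',k)$ for some $k$. Its entropy $H(G_{L|K})$ is
the minimum of $I(W;L|K)$ over random independent sets $W$ of $G_{L|K}$ such that
$W-L-K$ and $L\in W$ almost surely.
\end{definition}

The following standard observation lets us dispense with independent sets.

\begin{lemma}\label{lem:indep}
Let $W-L-K$, and put $[w]=\{l:p(l,w)>0\}$. Then $(W,K)$ determines $F$ if and only if
every $[w]$ is independent in $G_{L|K}$. Consequently,
\begin{equation}\label{eq:H}
H(G_{L|K})=\min\{I(W;L|K):\ W-L-K,\ (W,K)\text{ determines }F\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
By the Markov chain, $p(w,l,k)>0$ exactly when $l\in[w]$ and $p(l,k)>0$. So both
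conditions say that, for all $w$ and $k$, $g(\cdot,k)$ is constant on
$\{l\in[w]:p(l,k)>0\}$. A variable allowed in the definition has $[w]\subseteq w$, and
is thus allowed in \eqref{eq:H}. If $W$ is allowed in \eqref{eq:H}, then $[W]$ is
allowed in the definition and $I([W];L|K)\le I(W;L|K)$.
\end{IEEEproof}

A \emph{point-to-point code} of rate $R$ for $F=f(A,B)$ maps $\mathbf A$ to one of
$\lfloor 2^{nR}\rfloor$ messages, and estimates the block $\mathbf F$ from this message
and $\mathbf B$.

\begin{theorem}[{Orlitsky and Roche \cite[Theorem~1]{OR}}]\label{th:OR}
The least block error probability of a point-to-point code of rate $R$ tends to zero as
$n\to\infty$ if $R>H(G_{A|B})$, and does not if $R<H(G_{A|B})$.
\end{theorem}

\section{Problem formulation}\label{sec:problem}

Let $X=(X_u)_{u\in\cV}$ have distribution $p$, and let $F=f(X)$ take values in a finite
set $\mathcal F$. Neither $f$ nor the support of $p$ is restricted, and all
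characteristic graphs refer to this $F$. For $\cS\subseteq\cV$ write
$X_\cS=(X_u)_{u\in\cS}$, and similarly for other families. For $u\ne r$ put
\[
A_u=X_{D(u)},\qquad B_u=X_{\cV\setminus D(u)}.
\]
Thus $X=(A_u,B_u)$, and $X_{u^+}$ is one of the coordinates of $B_u$.

\begin{definition}[Code]
In a code of length $n$ and rates $(R_u)_{u\ne r}$, each vertex $u\neq r$ sends to $u^+$
one of $\lfloor 2^{nR_u}\rfloor$ messages, chosen as a function of $\mathbf X_u$ and of
the messages from $\In(u)$. The root outputs a function of $\mathbf X_r$ and of the
messages from $\In(r)$. An error occurs when the output differs from $\mathbf F$.
\end{definition}

For fixed rates, let $e(n)$ be the least error probability of such a code. Let $e_u(n)$
be the least error probability of a point-to-point code of rate $R_u$ for the pair
$(A_u,B_u)$.

\begin{definition}[Rate Region]
Rates are achievable if $e(n)\to0$. The closure of the set of achievable rates is the
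rate region $\cR$.
\end{definition}

\section{Results}\label{sec:results}

\begin{definition}[Markov Property \cite{ST}]
The sources have the Markov property if, for every vertex $u$, the groups of sources in
the components of the tree with $u$ deleted are mutually independent given $X_u$.
\end{definition}

Applied at the vertex $u^+$, this gives
\begin{equation}\label{eq:markov}
A_u-X_{u^+}-B_u\qquad(u\ne r),
\end{equation}
which is all that we use. Our first result reduces the tree to its edges.

\begin{theorem}[Reduction]\label{th:reduction}
Under the Markov property, for all rates and every $n\ge1$,
\[
\max_{u\ne r}e_u(n)\ \le\ e(n)\ \le\ 2\sum_{u\ne r}e_u(n).
\]
\end{theorem}

The upper bound comes from the following \emph{resampling scheme}. For each $u\ne r$ we
are given an encoder for $A_u$, in the form of a channel $Q_u(m|a)$ that may be
deterministic. Let $M_u$ be its output on the true input, so that $(A_u,B_u,M_u)$ has
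distribution $p(a,b)Q_u(m|a)$. The message that $u$ actually sends is called $W_u$. The
vertices $u=1,\ldots,r$ act in turn.
\begin{itemize}
\item[] \emph{Step 1:} For each $v\in\In(u)$, draw $\tilde A_v$ from the posterior
distribution $P_{A_v|M_v,X_u}(\,\cdot\,|W_v,X_u)$.
\item[] \emph{Step 2:} Assemble $\hat A_u=(X_u,(\tilde A_v)_{v\in\In(u)})$, an array
indexed by $D(u)$.
\item[] \emph{Step 3:} If $u\ne r$, draw $W_u$ from $Q_u(\,\cdot\,|\hat A_u)$ and send
it. If $u=r$, output $f(\hat A_r)$.
\end{itemize}
Every draw uses fresh independent randomness, and we call the randomness used at $u$ the
\emph{coins} of $u$. Distributions conditioned on null events are fixed arbitrarily.

The main theorem is an immediate consequence of the reduction.

\begin{theorem}[{Rate Region \cite[Theorem~3]{ST}}]\label{th:region}
Under the Markov property, $\cR$ is the set of all $(R_u)_{u\ne r}$ with
\begin{equation}\label{eq:region}
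R_u\ge H(G_{A_u|B_u})\qquad(u\ne r).
\end{equation}
\end{theorem}

The statement in \cite{ST} also says that two general bounds introduced there are
tight. They play no part in our proof of Theorem~\ref{th:region}, and we recall them
only to recover this assertion too.

The outer bound $\Rout$ consists of the rates such that
\begin{equation}\label{eq:cut}
\sum_{v\in\cS,\ v^+\notin\cS}R_v\ge H(G_{X_\cS|X_{\cV\setminus\cS}})
\end{equation}
for every $\cS\subseteq\cV\setminus\{r\}$ that is a union of sets $D(u)$.

For the inner bound, let $N(u)=\{v:v\notin D(u),\,u\notin D(v)\}$. Given auxiliary
variables $(W_u)_{u\ne r}$, put
\[
L_u=(X_u,W_{\In(u)}),\qquad K_u=\big((X_v)_{v>u},\,(W_v)_{v<u<v^+}\big).
\]
When the turn of $u$ comes, $L_u$ is what $u$ holds and $K_u$ is what the later vertices
hold. The inner bound $\Rin$ is the convex hull of the rates for which some
$(W_u)_{u\neq r}$ satisfies the following conditions.
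\begin{itemize}
\item[(i)] $W_u-L_u-(B_u,W_{N(u)})$ for all $u\ne r$.
\item[(ii)] For all $u\ne r$, the values of $W_u$ are independent sets of $G_{L_u|K_u}$,
several copies of a set being allowed, and $L_u\in W_u$.
\item[(iii)] $\sum_{v\in\cS}R_v\ge I(L_\cS;W_\cS|X_u,W_{\In(u)\setminus\cS})$ for all $u$
and all nonempty $\cS\subseteq\In(u)$.
\end{itemize}
Since $K_u$ is part of $(B_u,W_{N(u)})$, condition (i) implies $W_u-L_u-K_u$.

\begin{theorem}[{Tightness \cite[Theorem~3]{ST}}]\label{th:tight}
Under the Markov property, $\Rin=\Rout=\cR$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:reduction} says more than Theorem~\ref{th:region}. It shows that the
error exponent $\liminf_n-\frac1n\log e(n)$ of the tree is the smallest of the exponents
of its edges. Its proof also covers sources with memory, provided that the blocks
satisfy \eqref{eq:markov}.
\end{remark}

\section{Proofs}\label{sec:proofs}

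\begin{lemma}[Resampling]\label{lem:resample}
Assume \eqref{eq:markov}. Suppose that for each $u\ne r$ there is a function $\psi_u$
with $P(\psi_u(M_u,B_u)\ne f(X))\le\varepsilon_u$. Then the resampling scheme satisfies
\[
P\big(f(\hat A_r)\ne f(X)\big)\le2\sum_{u\ne r}\varepsilon_u ,
\]
and $(\hat A_u,X_{u^+},W_u)\eqd(A_u,X_{u^+},M_u)$ for every $u\ne r$.
\end{lemma}

\begin{IEEEproof}
The draw of $\tilde A_u$ uses only $W_u$ and $X_{u^+}$, so we may perform it as soon as
$W_u$ is sent. Let $Y^1=X$, and obtain $Y^{u+1}$ from $Y^u$ by overwriting the
coordinates in $D(u)$ with $\tilde A_u$. In $Y^u$ the coordinates $u,\ldots,r$ are still
untouched, and for $v\in\In(u)$ the coordinates in $D(v)$ were last overwritten with
$\tilde A_v$. Hence $Y^r=\hat A_r$, and for $u\ne r$
\[
Y^u=(\hat A_u,\hat B_u),\qquad Y^{u+1}=(\tilde A_u,\hat B_u),
\]
where $\hat B_u$ is an array whose coordinate $u^+$ is the true $X_{u^+}$.

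We show by induction that $Y^u\eqd X$. This is trivial for $u=1$. If it holds for some
$u\neq r$, then Step~3 gives
\begin{equation}\label{eq:before}
(\hat A_u,\hat B_u,W_u)\eqd(A_u,B_u,M_u).
\end{equation}
By \eqref{eq:markov}, the triple on the right satisfies
\begin{equation}\label{eq:factor}
p(a,m|b)=p(a|x_{u^+})\,Q_u(m|a),
\end{equation}
and therefore $p(a|m,b)=p(a|m,x_{u^+})$. By Step~1, this is exactly the distribution of
$\tilde A_u$ given $(W_u,\hat B_u)=(m,b)$. Thus
\begin{equation}\label{eq:after}
(\tilde A_u,\hat B_u,W_u)\eqd(A_u,B_u,M_u).
\end{equation}
In particular $Y^{u+1}\eqd X$, which completes the induction.

By \eqref{eq:before} and \eqref{eq:after}, each of $f(Y^u)$ and $f(Y^{u+1})$ differs from
the same random variable $\psi_u(W_u,\hat B_u)$ with probability at most
$\varepsilon_u$. So $P(f(Y^u)\ne f(Y^{u+1}))\le2\varepsilon_u$, and summing over $u$
proves the first assertion. The second is contained in \eqref{eq:before}.
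\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:reduction}]
In any code for the tree, the message of $u$ is a function of $\mathbf A_u$, and the
output is a function of this message and $\mathbf B_u$. Hence $e_u(n)\le e(n)$.

The blocks inherit \eqref{eq:markov}. Apply Lemma~\ref{lem:resample} to $\mathbf X$,
taking for $Q_u$ and $\psi_u$ the encoder and decoder of an optimal point-to-point code
of rate $R_u$. Averaged over the coins, the error probability is at most
$2\sum_u e_u(n)$. Some fixed value of the coins does at least as well, and it gives a
deterministic code with the same message sets.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:region}]
By Theorem~\ref{th:reduction}, $e(n)\to0$ if and only if $e_u(n)\to0$ for every $u\neq r$.
By Theorem~\ref{th:OR}, this requires \eqref{eq:region}, and it holds when all the
inequalities in \eqref{eq:region} are strict. Taking the closure finishes the proof.
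\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:tight}]

\emph{Outer bound.} The messages that leave $\cS$ form a point-to-point code for
$(X_\cS,X_{\cV\setminus\cS})$, so Theorem~\ref{th:OR} gives $\cR\subseteq\Rout$. Taking
$\cS=D(u)$ in \eqref{eq:cut} gives \eqref{eq:region}, so $\Rout\subseteq\cR$.

\emph{Inner bound.} Let $M_u$ attain the minimum in \eqref{eq:H} for the pair
$(A_u,B_u)$, and run the resampling scheme on a single instance of $X$.
Lemma~\ref{lem:resample} applies with $\varepsilon_u=0$, so the output equals $F$ almost
surely. We check that the messages $W_u$ satisfy (i)--(iii) for all rates in $\cR$.

Condition (i) holds because $W_u$ is a function of $L_u$ and the coins of $u$, and these
coins are independent of $(L_u,B_u,W_{N(u)})$.

The output is a function of $(W_u,K_u)$ and the coins of the vertices $v>u$, which are
independent of $(F,W_u,K_u)$. Fixing these coins shows that $(W_u,K_u)$ determines $F$.
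Fixing the coins of the vertices $v\ge u$ shows likewise that $(L_u,K_u)$ determines $F$,
so that $G_{L_u|K_u}$ is defined. Lemma~\ref{lem:indep} now gives (ii), once each value
$w$ is regarded as a copy of the set $[w]$.

Finally, let $\cS\subseteq\In(u)$. Given $(L_\cS,X_u,W_{\In(u)\setminus\cS})$, the
messages $W_v$, $v\in\cS$, are generated independently, each from its own $L_v$. Hence
\[
I(L_\cS;W_\cS|X_u,W_{\In(u)\setminus\cS})
\le\sum_{v\in\cS}\big(H(W_v|X_u)-H(W_v|L_v)\big).
\]
Lemma~\ref{lem:resample} and \eqref{eq:factor} give $H(W_v|X_u)=H(M_v|X_u)=H(M_v|B_v)$.
The lemma and the chain $L_v-\hat A_v-W_v$ give
$H(W_v|L_v)\ge H(W_v|\hat A_v)=H(M_v|A_v)$. So the term indexed by $v$ is at most
$I(M_v;A_v|B_v)=H(G_{A_v|B_v})\le R_v$, which proves (iii).

Thus $\cR\subseteq\Rin$, which is the tightness of the inner bound. That $\Rin$ is an
inner bound at all is a separate result, \cite[Theorem~2]{ST}. To avoid relying on it,
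we verify the case we need in Appendix~\ref{app:inner}.
\begin{claim}\label{cl:inner}
All rates in $\Rin$ satisfy \eqref{eq:region}.
\end{claim}
Together with Theorem~\ref{th:region}, this gives $\Rin=\cR$.
\end{IEEEproof}

\appendices

\section{Proof of Theorem~\ref{th:OR}}\label{app:OR}

Both halves are standard. The direct part combines the binning of \cite{WZ} with
rejection sampling, as used in \cite{JRS,BR}. The converse is that of \cite{WZ} at zero
distortion.

\emph{Direct part.} Let $W$ attain the minimum in \eqref{eq:H} for $(A,B)$, with
$F=h(W,B)$ almost surely, and let $R>I(W;A|B)=I(W;A)-I(W;B)$. Choose $\alpha>I(W;A)$ and
$\beta<I(W;B)$ with $\alpha-\beta<R$. Put
\[
T_A=\{(\mathbf w,\mathbf a):p(\mathbf w|\mathbf a)\le2^{n\alpha}p(\mathbf w)\},\qquad
T_B=\{(\mathbf w,\mathbf b):p(\mathbf w|\mathbf b)\ge2^{n\beta}p(\mathbf w)\}.
\]
Draw $t=\lceil n2^{n\alpha}\rceil$ independent codewords
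$\mathbf W(1),\ldots,\mathbf W(t)$ from $p(\mathbf w)$, and give each index an
independent uniform label among $\lfloor2^{nR}\rfloor$ values.

On input $\mathbf a$, the encoder scans the codewords in order. It accepts $\mathbf w$
with probability $2^{-n\alpha}p(\mathbf w|\mathbf a)/p(\mathbf w)$ if
$(\mathbf w,\mathbf a)\in T_A$, and rejects it otherwise. It sends the label of the first
accepted index $J$. The decoder looks for an index $j$ with this label and with
$(\mathbf W(j),\mathbf B)\in T_B$, and outputs $h(\mathbf W(j),\mathbf B)$. Either party
acts arbitrarily if its search fails.

Each trial accepts with probability at most $2^{-n\alpha}$. So, given
$(\mathbf a,\mathbf b)$, any $\mathbf w$ with $(\mathbf w,\mathbf a)\in T_A$ is selected
with probability at least
\[
\sum_{j=0}^{t-1}(1-2^{-n\alpha})^j\,2^{-n\alpha}p(\mathbf w|\mathbf a)
\ge(1-\exp(-n))\,p(\mathbf w|\mathbf a).
\]
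Hence the probability that $J$ exists, $(\mathbf W(J),\mathbf B)\in T_B$, and
$h(\mathbf W(J),\mathbf B)=\mathbf F$ is at least
\[
(1-\exp(-n))\,P\big((\mathbf W,\mathbf A)\in T_A,\ (\mathbf W,\mathbf B)\in T_B\big),
\]
where $(\mathbf W,\mathbf A,\mathbf B)$ consists of i.i.d.\ copies of $(W,A,B)$. This
tends to one by the law of large numbers.

For each fixed $j$, the codeword $\mathbf W(j)$ is independent of $\mathbf B$, so
$P((\mathbf W(j),\mathbf B)\in T_B)\le2^{-n\beta}$. The labels are independent of the
sources, the codewords, and $J$. So some $j\ne J$ passes the decoder's test with
probability at most $t\,2^{-n\beta}/\lfloor2^{nR}\rfloor$, which tends to zero. Fixing
all the randomness gives a deterministic code.

\emph{Converse.} Subscripts now index instances. Take a code of rate $R$ with message $M$
and error probability $\varepsilon_n$. Let $\mathcal B$ be the alphabet of $B$. Let
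$U_i\in\mathcal F^{\mathcal B}$ map $b$ to the $i$th symbol that the decoder outputs when
$B_i$ is replaced by $b$. Then $P(U_i(B_i)\ne F_i)\le\varepsilon_n$. Since $U_i$ is a
function of $M$ and $(B_j)_{j\ne i}$, we have $U_i-A_i-B_i$ and
\[
nR\ge H(\mathbf A|\mathbf B)-H(\mathbf A|M,\mathbf B)
\ge\sum_{i=1}^n\big(H(A_i|B_i)-H(A_i|U_i,B_i)\big)=\sum_{i=1}^nI(U_i;A_i|B_i).
\]
The smallest term gives a channel from $A$ to a variable $U\in\mathcal F^{\mathcal B}$
with $I(U;A|B)\le R$ and $P(U(B)\ne F)\le\varepsilon_n$. Channels between these two fixed
finite alphabets form a compact set, on which both quantities are continuous. If
$\varepsilon_n\to0$, a limit point has $I(U;A|B)\le R$ and $U(B)=F$ almost surely. Then
\eqref{eq:H} gives $R\ge H(G_{A|B})$.

\section{Proof of Claim~\ref{cl:inner}}\label{app:inner}

The region \eqref{eq:region} is convex, so it suffices to consider rates and variables
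that satisfy (i)--(iii). Fix $v\ne r$, and let $Z=W_{\In(v^+)\setminus\{v\}}$. Condition
(iii) with $\cS=\{v\}$, together with (i), gives
\begin{equation}\label{eq:single}
R_v\ge H(W_v|X_{v^+},Z)-H(W_v|L_v).
\end{equation}

We first pass to the distribution $q=p(x)\prod_{u\ne r}p(w_u|l_u)$, under which each $W_u$
is generated from $L_u$ with private coins. Up to the order of the coordinates,
\[
(L_1,K_1)=X,\qquad(L_{u+1},K_{u+1})=(W_u,K_u),
\]
and $K_r$ is empty. The chain $W_u-L_u-K_u$ holds under both distributions. By induction
on $u$, each triple $(L_u,K_u,W_u)$ therefore has the same law under both, and
\eqref{eq:single} is unchanged. By (ii) and Lemma~\ref{lem:indep}, there are functions
$g_1=f,g_2,\ldots,g_r$ with $F=g_u(L_u,K_u)$ almost surely under the original
distribution. Each identity $g_u(L_u,K_u)=g_{u+1}(L_{u+1},K_{u+1})$ involves only one
triple, so it also holds under $q$. Hence $F=g_r(L_r)$ almost surely under $q$.

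Under $q$, the message $W_v$ is a function of $A_v$ and the coins in $D(v)$. Once the
other coins are fixed, $Z$ is a function of $B_v$, and $L_r$ is a function of
$(W_v,B_v)$. It follows that $W_v-A_v-B_v$, that $W_v-B_v-(X_{v^+},Z)$, and that
$(W_v,B_v)$ determines $F$. We also have $W_v-L_v-A_v$. Data processing in
\eqref{eq:single}, followed by \eqref{eq:H}, gives
\[
R_v\ge H(W_v|B_v)-H(W_v|A_v)=I(W_v;A_v|B_v)\ge H(G_{A_v|B_v}).
\]

\end{document}
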